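\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cM}{\mathcal M}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\Rv}{\mathcal R^{\mathrm v}}
\newcommand{\Rf}{\mathcal R^{\mathrm f}}
\newcommand{\bH}{\mathbf H}
\newcommand{\hH}{\widehat{\mathbf H}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bu}{\mathbf u}
\newcommand{\rK}{\mathrm K}
\newcommand{\rA}{\mathrm A}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\gC}{\mathfrak C}
\newcommand{\ga}{\mathfrak a}
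\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\begin{center}
{\Large Vertex Type Elliptic $R$-Matrices for $U_{t_1,t_2}(\gl_{N,tor})$ and\\[1mm]
a Vertex-Face Correspondence for Quiver Varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We attach an elliptic $R$-matrix of vertex type to every quiver with a free action of a finite cyclic group. It is obtained by twisting the $\rK$-theoretic $R$-matrix of the quiver varieties by a generator of the group. We prove that it is gauge equivalent to the elliptic dynamical $R$-matrix of the quotient quiver, with the equivariant parameters translated by torsion points of the elliptic curve. The intertwiner is an explicit finite product of $\rK$-theoretic stable envelopes. For the $A^{(1)}_{N-1}$ quiver we obtain analogues of the Baxter-Belavin matrix on Fock modules of the quantum toroidal algebra, whose Yang-Baxter equation contains only a central shift. For all $N$ they are gauge transforms of a single function, the elliptic $R$-matrix of the instanton moduli spaces. We also reduce the twisted qKZ equations and their commuting Hamiltonians to the untwisted ones of the quotient quiver.
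\end{abstract}

\section{Introduction}

Elliptic solutions of the Yang-Baxter equation are of two types, face and vertex. The face type is well understood geometrically. Aganagic and Okounkov \cite{AO} obtained a dynamical $R$-matrix for every quiver as a transition matrix of elliptic stable envelopes. Konno and Smirnov related these matrices to vertex operators and $L$-operators of the elliptic quantum toroidal algebras, first for $\gl_{1,tor}$ and the Jordan quiver \cite{KS24}, and then for $\gl_{N,tor}$ and the $A^{(1)}_{N-1}$ quiver \cite{KS25}. In the second case the $R$-matrix depends on $N$ dynamical parameters.

The vertex type is the one to which the eight-vertex model belongs. To our knowledge it has not been constructed for toroidal algebras, and it has had no place in the geometry of quiver varieties. Two classical facts indicate what to look for.

\medskip
Examples:
\begin{itemize}
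\item[1)] Both types arise from a quantum affine algebra by an infinite product twist \cite{Fr,JKOS}. An automorphism coming from the Cartan subalgebra gives the face type. The rotation of the Dynkin diagram of $\widehat{\mathfrak{sl}}_N$ gives the Baxter-Belavin matrix \cite{Bax,Bel}. The two are related by the vertex-face correspondence \cite{Bax,JMO,BRT}.
\item[2)] The Baxter-Belavin matrices for all $N$ are restrictions of one $R$-operator on functions of one variable \cite{SU,FP,Sh}.
\end{itemize}

The aim of this paper is to establish counterparts of these facts for quiver varieties. Let $\varphi$ generate a free action of $\Z/N$ on a quiver $\widetilde Q$, and let $Q$ be the quotient. Let $p$ be the elliptic nome, $q=p^{1/N}$, and let $z$ be the K\"ahler parameters of $Q$. Starting from the $\rK$-theoretic $R$-matrix $\widetilde R$ of $\widetilde Q$, we form a regularized product
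\[
\Rv(u;z)\ \sim\ \prod_{m\in\Z}^{\curvearrowleft}(\Phi^{-m}\otimes1)\,\widetilde R(q^mu)\,(\Phi^m\otimes1),
\qquad \Phi=\varphi\, z^{v/N}.
\]
The same product for $Q$ itself, with $N=1$, is the connection matrix $\Rf(u;z)$ of the qKZ equation. By \cite{Ok,AO} it is the elliptic stable envelope $R$-matrix of $Q$, up to normalization. Our results are the following.

\begin{thm}\label{main}
Fix the total dimension vector and let $p$ be small.
\begin{itemize}
\item[(1)] The product $\Rv$ converges. It satisfies the dynamical Yang-Baxter equation, in which only the K\"ahler parameters and weights of the quotient $Q$ occur.
\item[(2)] There is an invertible operator $G(z)$ from the $\rK$-theory of the quiver varieties of $Q$ to that of $\widetilde Q$, independent of the spectral parameter, such that
\[
\Rv(u;z)\,\bG^-(z)=\bG^+(z)\,\Rf(u;z),\qquad
\bG^\pm(z)=\hbar^{\pm\nu/2N}\,G(z\hbar^{\pm\mu_2/2})\otimes G(z\hbar^{\mp\mu_1/2}).
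\]
Here $\mu_1,\mu_2$ are the weights of the two factors and $\nu$ is an explicit antisymmetric form. The equivariant parameters on the two sides differ by powers of $q$.
\item[(3)] The $N$-th iterates of the $\varphi$-twisted qKZ operators of $\widetilde Q$ are rationally gauge equivalent to the qKZ operators of $Q$, for any number of tensor factors.
\end{itemize}
\end{thm}

The quotient of the $A^{(1)}_{N-1}$ quiver by its rotation is the Jordan quiver, whose weights are central. This gives the main example.

\begin{cor}\label{maincor}
The vertex type $R$-matrix of $U_{t_1,t_2}(\gl_{N,tor})$ on Fock modules satisfies a Yang-Baxter equation with a constant shift of one modulus $z$. It is gauge equivalent to the face type $R$-matrix of $\gl_{1,tor}$ with parameters $(t_1p^{-1/N},\,t_2p^{1/N})$.
\end{cor}

So the face partner has rank one for every $N$. In particular, the elliptic $R$-matrix of the instanton moduli spaces has, for each $N$, an exact product expansion in the trigonometric $R$-matrices of $\gl_{N,tor}$. More generally, the rotation of the $A^{(1)}_{M-1}$ quiver by $k$ steps gives the face type matrix of rank $\gcd(k,M)$, which is the one studied in \cite{KS25}.

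Several ingredients come from earlier work. The product is modeled on the twistors of \cite{Fr,JKOS} and on the connection matrices of \cite{FR}. Factorization of a cohomological $R$-matrix through a covering quiver is due to Maulik and Okounkov \cite{MO}; see also \cite{Sm}. Kononov and Smirnov \cite{KoS} showed that when the equivariant parameters are shifted by fractional powers of $p$, the limit $p\to0$ of an elliptic stable envelope is a $\rK$-theoretic stable envelope of the fixed locus of a finite group. Their result is the closest to ours; Theorem \ref{main} (2) is an identity at finite $p$. The idea of placing the $R$-matrices of these fixed loci on the walls of a periodic arrangement comes from \cite{KoS,Ko}, and is mirror to the construction of \cite{OS}. Our proof compares the holonomies of this arrangement along two parallel infinite lines.

We note the limits of the result. The identification of $\Rf$ with the elliptic stable envelope $R$-matrix is quoted, and is used only to interpret the theorem. The toroidal algebra has a second rotation, that of its vertical affine subalgebra, which we do not treat. We do not address the conjectures of \cite{KS25} on vertex operators.

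In Sec.\ref{sec:K} we recall $\rK$-theoretic stable envelopes and coverings of quivers. The vertex type $R$-matrices are defined in Sec.\ref{sec:def}. In Sec.\ref{sec:hol} we study the holonomy of the periodic arrangement. Sec.\ref{sec:VF} contains the proofs of the vertex-face correspondence and of the Yang-Baxter equation. Sec.\ref{sec:qKZ} treats the twisted qKZ equations, and Sec.\ref{sec:tor} the toroidal case.

\section{$\rK$-Theoretic Stable Envelopes}\label{sec:K}

We fix notation and list the known properties of stable envelopes that the proofs use.

\subsection{The quiver variety $\cM(v,w)$}

Let $Q$ be a finite quiver with vertex set $I$. Loops and multiple edges are allowed. Let $C$ be its Cartan matrix, that is, $2$ minus the symmetrized adjacency matrix. For $v,w\in\N^I$ let $\cM(v,w)$ be the Nakajima variety with positive stability condition, and set $\cM(w)=\bigsqcup_v\cM(v,w)$.

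We work equivariantly for the product of the framing torus, the torus with coordinates $t_e$ indexed by the edges, and $\C^\times_\hbar$. In terms of the tautological bundles we take the polarization
\begin{equation}\label{pol}
T^{1/2}=\sum_{e:i\to j}t_e^{-1}\cV_j\otimes\cV_i^*+\sum_i\cV_i\otimes\cW_i^*-\sum_i\cV_i\otimes\cV_i^*,
\end{equation}
so that $T\cM=T^{1/2}+\hbar^{-1}(T^{1/2})^*$.

We write $\rK(Y)$ for equivariant $\rK$-theory specialized at generic complex values of the equivariant parameters. For a Nakajima variety it is finite dimensional, and the K\"unneth formula holds \cite{Na}. We regard $v$ and $\mu=w-Cv$ as operators on $\rK(\cM(w))$. Logarithms of all parameters are fixed, so real powers are well defined.

\subsection{Cyclic coverings}

Let $\gamma$ be a cocharacter of the product of the edge torus and the framing torus, with coordinate $\kappa$. It multiplies $t_e$ by $\kappa^{\gamma_e}$ and each framing weight by an integer power of $\kappa$. Let $\gamma(W)\in\Z^I$ be the vector of $\kappa$-weights of $\det\cW_i$.

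For $N\geq1$ let $\widetilde Q$ be the quiver with vertex set $I\times\Z/N$ and with an edge $(i,k)\to(j,k+\gamma_e)$ for each $e:i\to j$ and each $k$. It has the automorphism $\varphi(i,k)=(i,k+1)$. Every quiver with a free action of $\Z/N$ on its vertices is of this form. A framing vector at $i$ with $\kappa$-weight $k$ is placed at $(i,k)$. This defines a framing $\tilde w$ of $\widetilde Q$, and every framing arises in this way.

Decomposing the tautological bundles into eigenspaces gives \cite{MO,Na}
\begin{equation}\label{fixed}
\cM(w)^{\{\kappa^N=1\}}=\tM(\tilde w),
\end{equation}
the union of the quiver varieties of $\widetilde Q$ with framing $\tilde w$. The invariant part of \eqref{pol} is the polarization \eqref{pol} of $\widetilde Q$. On $\tM(\tilde w)$ we still write $\cV_i$ for $\bigoplus_k\cV_{(i,k)}$, and $v,\mu\in\Z^I$ for the corresponding vectors of $Q$. Relabeling the vertices gives an isomorphism $\varphi:\rK(\tM(\tilde w))\to\rK(\tM(\varphi\tilde w))$.

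Put $q=p^{1/N}$. Throughout the paper,
\begin{equation}\label{param}
\rK(\cM(w))\ \text{is taken at }\kappa=1,\qquad \rK(\tM(\tilde w))\ \text{is taken at }\kappa=q.
\end{equation}
Thus the edge parameters of $\widetilde Q$ are $q^{\gamma_e}t_e$, and similarly for the framing weights.

\subsection{Stable envelopes}

Fix $s\in\R^I$ such that $1$ and the $s_i$ are linearly independent over $\mathbb Q$. We always use the slope $\bigotimes_i(\det\cV_i)^{s_i}$.

Let $Y$ be a finite union of quiver varieties of $Q$ or of a covering of $Q$. Let $\rA$ be a torus acting on $Y$ through the edge and framing tori. For a component $F$ of $Y^\rA$, let $\chi_F=(\chi_{F,i})_{i\in I}$ be the $\rA$-weights of the line bundles $\det\cV_i$. For each chamber $\gC$ there is a stable envelope
\[
\Stab_\gC:\rK(Y^\rA)\longrightarrow\rK(Y),
\]
which is an isomorphism for generic parameters. Let $\Stab_{F'F}$ be the block from $F$ to $F'$ of its restriction to $Y^\rA$. We use the following facts \cite[Sec.9]{Ok}, \cite{AO}.

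\begin{itemize}
\item[(S1)] The block $\Stab_{FF}$ is multiplication by
\[
\prod_{\delta<0}(1-\delta^{-1})\prod_{\delta>0}\hbar^{1/2}(1-\hbar^{-1}\delta^{-1}),
\]
where $\delta$ runs over the repelling and the attracting Chern roots of $T^{1/2}|_F$. This is a line bundle, times a constant, times the Euler class of the repelling normal bundle.
\item[(S2)] If $F\neq F'$ and $\Stab_{F'F}\neq0$, then $\chi_F\neq\chi_{F'}$. The $\rA$-Newton polytope of $\Stab_{F'F}$ shifted by $s\cdot\chi_F$ lies in that of $\Stab_{F'F'}$ shifted by $s\cdot\chi_{F'}$.
\item[(S3)] (Triangle lemma.) If a face $\gC'$ of $\gC$ spans the subtorus $\rA'$, then $\Stab_\gC=\Stab_{\gC'}\circ\Stab_{\gC/\gC'}$. The last factor is the stable envelope of $Y^{\rA'}$, with the $\rA'$-invariant part of the polarization and the same slope.
\item[(S4)] The stable envelope of a product is the tensor product of stable envelopes. If a subtorus $\rA'$ acts trivially on $Y$ and on its polarization, then the transition matrices $\Stab_{\gC_1}^{-1}\Stab_{\gC_2}$ are functions on $\rA/\rA'$.
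\end{itemize}

\noindent
{\it Remark.} On a covering our slope is generic enough. The bundle $\bigotimes_i\det\cV_i$ is ample. Hence $\chi_F\neq\chi_{F'}$ for components joined by a chain of attracting orbits, and then $s\cdot(\chi_F-\chi_{F'})$ is irrational. This gives uniqueness. Existence follows by perturbing the slope, since the inclusion in (S2) is a closed condition.

\subsection{$R$-matrices}

Let $w=w_1+w_2$, and let $u\in\C^\times$ scale the first summand of the framing. The fixed locus is $\cM(w_1)\times\cM(w_2)$. Let $+$ be the chamber in which the weight $u$ is attracting, and put
\[
R(u)=\Stab_+^{-1}\Stab_-\ \in\ \mathrm{End}\bigl(\rK(\cM(w_1))\otimes\rK(\cM(w_2))\bigr).
\]
It is rational in $u$ and preserves $v_1+v_2$. The same construction for $\widetilde Q$ gives $\widetilde R(u)$, defined for all pairs of framings. It commutes with $\varphi\otimes\varphi$.

The part of the normal bundle with weight $u$ is the vector bundle with class
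\begin{align*}
\cN_{12}={}&\sum_{e:i\to j}\bigl(t_e^{-1}\cV_{1,j}\cV_{2,i}^*+t_e\hbar^{-1}\cV_{1,i}\cV_{2,j}^*\bigr)\\
&+\sum_i\bigl(\cV_{1,i}\cW_{2,i}^*+\hbar^{-1}\cW_{1,i}\cV_{2,i}^*-(1+\hbar^{-1})\cV_{1,i}\cV_{2,i}^*\bigr).
\end{align*}
Its rank is $2\Omega_{12}$, where
\begin{equation}\label{Omega}
\Omega_{12}=\tfrac12(v_1\cdot w_2+w_1\cdot v_2-v_1\cdot Cv_2)=\tfrac12(v_1\cdot\mu_2+w_1\cdot v_2).
\end{equation}
Let $\Omega^{(m)}$ be the same expression for $\widetilde Q$, evaluated at $(\varphi^m\tilde v_1,\varphi^m\tilde w_1)$ and $(\tilde v_2,\tilde w_2)$. It is an operator on $\rK(\tM(\tilde w_1))\otimes\rK(\tM(\tilde w_2))$, and $\sum_{m=0}^{N-1}\Omega^{(m)}=\Omega_{12}$.

On a component of $\cM(w_1)^\kappa\times\cM(w_2)^\kappa$, let $\mathsf N_{12}$ be the multiset of $\kappa$-weights of $\cN_{12}$. Let $\chi_1,\chi_2\in\Z^I$ be the $\kappa$-weights of $\det\cV_{1,i}$ and $\det\cV_{2,i}$.

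\begin{lem}\label{weights}
The number of $k\in\mathsf N_{12}$ with $k\equiv-m \bmod N$ is $2\Omega^{(m)}$. Moreover
\[
\sum_{k\in\mathsf N_{12}}k=\chi_1\cdot\mu_2-\mu_1\cdot\chi_2+\nu_{12},
\]
where
\begin{equation}\label{nu}
\nu_{12}=\sum_{e:i\to j}\gamma_e(v_{1,i}v_{2,j}-v_{1,j}v_{2,i})+\gamma(W_1)\cdot v_2-v_1\cdot\gamma(W_2).
\end{equation}
\end{lem}

\noindent
{\it Proof.} Let $\omega=e^{2\pi\sqrt{-1}/N}$. By \eqref{fixed}, the fixed locus of $(u,\kappa)=(\omega^m,\omega)$ is $\tM(\varphi^m\tilde w_1+\tilde w_2)$. The weights $u\kappa^k$ tangent to it are those with $k\equiv-m$. This gives the first statement. The second follows by taking the $\kappa$-weight of $\det\cN_{12}$. \qed

\section{Elliptic $R$-Matrices of Vertex Type}\label{sec:def}

Let $z=(z_i)_{i\in I}$ be the K\"ahler parameters, written as $z=p^sy$. We say that $p$ is \emph{small} if $0<|p|<p_0$. Here $p_0$ depends on $s$, $\hbar$, the combinatorial data including the total dimension vector, and a bounded set in which $\log y$ varies. Set
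\[
\Phi=\varphi\,z^{v/N},\qquad
B(\alpha)=\sum_{m=0}^{N-1}\Omega^{(m)}\Bigl(\fl{\alpha-\tfrac mN}+\tfrac12+\tfrac mN\Bigr).
\]
The step function $B$ jumps by $\Omega^{(m)}$ at $\alpha=m/N$.

\begin{dfn}\label{defR}
The vertex type $R$-matrix on $\rK(\tM(\tilde w_1))\otimes\rK(\tM(\tilde w_2))$ is
\[
\Rv(u;z)=\lim_{\alpha_\pm\to\pm\infty}\hbar^{-B(\alpha_+)}
\Biggl(\prod_{\alpha_-<m/N<\alpha_+}^{\curvearrowleft}(\Phi^{-m}\otimes1)\,\widetilde R(q^mu)\,(\Phi^m\otimes1)\Biggr)\hbar^{-B(\alpha_-)}.
\]
Here $\alpha_\pm\notin\frac1N\Z$, and factors with larger $m$ stand on the left. The face type $R$-matrix $\Rf(u;z)$ on $\rK(\cM(w_1))\otimes\rK(\cM(w_2))$ is the case $N=1$, $\gamma=0$:
\[
\Rf(u;z)=\lim_{L\to\infty}\hbar^{-(L+\frac12)\Omega_{12}}
\Biggl(\prod_{|m|\le L}^{\curvearrowleft}z^{-mv_1}R(p^mu)z^{mv_1}\Biggr)\hbar^{(L+\frac12)\Omega_{12}}.
\]
\end{dfn}

Convergence for small $p$ is proved in Theorem \ref{VF}. The matrix $\Rv$ preserves the total dimension vector of $Q$. Its $m$-th factor preserves $\varphi^m\tilde v_1+\tilde v_2$, which depends on $m$. Shifting $m$ by one gives
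\[
\Rv_{\varphi\tilde w_1,\tilde w_2}(qu;z)=\hbar^{\Omega_{12}/N}(\Phi\otimes1)\,\Rv_{\tilde w_1,\tilde w_2}(u;z)\,(\Phi^{-1}\otimes1)\,\hbar^{\Omega_{12}/N}.
\]
As for the Baxter-Belavin matrix, translation by an $N$-th of a period acts by a rotation.

The matrix $\Rf$ is the connection matrix of the qKZ equation $\Psi(pu)=z^{v_1}R(u)\Psi(u)$. Indeed, the two halves of the product transform this equation into its constant forms $z^{v_1}\hbar^{\pm\Omega_{12}}$ near $u=0$ and $u=\infty$. Its geometric meaning is known.

\begin{thm}[{\cite[Sec.9]{Ok}, \cite[Sec.6]{AO}}]\label{AOthm}
For a slope close to zero, the qKZ equation is the equation in $u$ satisfied by the $\rK$-theoretic quasimap counts of $\cM(w_1+w_2)$. Its connection matrix is the transition matrix between the elliptic stable envelopes of the two chambers, for the curve $\C^\times/p^\Z$. This holds up to a constant rescaling of $z$, explicit theta function factors depending on the fixed component, and changes of basis that preserve $(v_1,v_2)$ and do not depend on $u$.
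\end{thm}

\section{Holonomy of the Periodic Arrangement}\label{sec:hol}

We realize $\Rv$ and $\Rf$ as holonomies of one flat connection.

\subsection{Wall operators}

Let $w=w_1+\cdots+w_n$ and $X=\cM(v,w)$. Let $\rA$ be the torus with coordinates $\bu=(u_1,\ldots,u_n,\kappa)$, where $u_a$ scales the $a$-th summand of the framing and $\kappa$ acts by $\gamma$. Since $\rA$ acts trivially on $X^\rA$, the space $\rK(X^\rA)$ does not depend on $\bu$. Transition matrices are rational functions of $\bu$ with values in its endomorphisms.

Let $\Delta$ be the finite set of nontrivial $\rA$-weights of the three sums in \eqref{pol} on $X^\rA$. They have the form $\kappa^k$ or $u_a\kappa^k/u_b$. Write points of $\mathrm{Lie}_\R\,\rA$ as $\xi=(\alpha_1,\ldots,\alpha_n,\eta)$. The \emph{walls} are the hyperplanes $\langle\omega,\xi\rangle=l$ with $\omega\in\Delta$ and $l\in\Z$. A wall $k\eta=l$ is called \emph{pure}. A wall $\alpha_a-\alpha_b+k\eta=l$ is called \emph{mixed of level $l$}. The components of the complement are the \emph{alcoves}.

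For rational $\xi$ let $X^\xi$ be the fixed locus of $\exp(2\pi\sqrt{-1}\,\xi)$, with the invariant part of the polarization. By \eqref{fixed} it is a union of quiver varieties of a covering. Each of its components contains an $\rA$-fixed point, because its core is projective and $\rA$-invariant.

An alcove $\ga$ whose closure contains $\xi$ determines a chamber of $X^\xi$, and hence a stable envelope $\Stab^\xi_\ga$. Let $Z^\xi$ act on $\rK(F)$ by the scalar $\prod_iz_i^{\langle\chi_{F,i},\xi\rangle}$. For two alcoves whose closures contain $\xi$, set
\begin{equation}\label{wall}
\bH(\ga',\ga)=Z^{-\xi}\,\bigl[(\Stab^\xi_{\ga'})^{-1}\Stab^\xi_\ga\bigr](\bu\,p^\xi)\,Z^\xi .
\end{equation}

\begin{prop}\label{flat}
The operator \eqref{wall} does not depend on $\xi$. It extends uniquely to all pairs of alcoves so that $\bH(\ga'',\ga')\bH(\ga',\ga)=\bH(\ga'',\ga)$. For $\sigma\in\Z^{n+1}$ one has
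\begin{equation}\label{period}
\bH(\ga'+\sigma,\ga+\sigma)(\bu)=Z^{-\sigma}\,\bH(\ga',\ga)(\bu\,p^\sigma)\,Z^\sigma .
\end{equation}
\end{prop}

\noindent
{\it Proof.} The closures of $\ga$ and $\ga'$ meet in a common face. Let $\xi'$ be a rational point of its relative interior, and let $\rA'$ be the subtorus parallel to it. Let $\xi$ be any rational point of the face.

A weight $\omega\in\Delta$ is integral at $\xi'$ if and only if it is integral at $\xi$ and trivial on $\rA'$. Comparing tangent spaces along $X^\rA$, we get $X^{\xi'}=(X^\xi)^{\rA'}$, and the polarizations agree. The two chambers of $X^\xi$ have a common face spanning $\rA'$. By (S3), the transition matrices of $X^\xi$ and $X^{\xi'}$ are equal as functions of $\bu$.

By (S4) this matrix does not change when $\bu$ is multiplied by $p^{\xi'-\xi}\in\rA'$. It also commutes with $Z^{\xi'-\xi}$, since the $\rA'$-weights of $\det\cV_i$ are constant on each component of $X^{\xi'}$. Hence \eqref{wall} is the same for $\xi$ and $\xi'$.

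For alcoves around one point $\xi$, the cocycle relation is clear from \eqref{wall}. Define $\bH$ in general as the product of the operators \eqref{wall} along a generic path. Two such paths differ by crossing a wall back and forth, and by passing on either side of a face of codimension two. So the product does not depend on the path. Finally, \eqref{period} follows from $X^{\xi+\sigma}=X^\xi$. \qed

\medskip
We call $\bH$ the \emph{holonomy}, and write $\bH(\xi',\xi)$ for points $\xi,\xi'$ inside the alcoves. From now on we evaluate it at $\kappa=1$.

\subsection{Two parallel slices}

For rational $\eta$ let $\cM(w)^\eta$ be the fixed locus of $\kappa=e^{2\pi\sqrt{-1}\eta}$. Let
\[
\Sigma^\eta_\pm:\rK(\cM(w)^\kappa)\longrightarrow\rK(\cM(w)^\eta)
\]
be its two stable envelopes for the torus $\C^\times_\kappa$, evaluated at $\kappa=p^\eta$. By \eqref{param}, the target is $\rK(\cM(w))$ for $\eta=0$ and $\rK(\tM(\tilde w))$ for $\eta=1/N$. On $n$ factors put
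\[
E^{\mathrm f}=\bigotimes_a\Sigma^0_+,\qquad E^{\mathrm v}=\bigotimes_a\Sigma^{1/N}_-\,z^{\chi_a/N}.
\]

Let $\epsilon>0$ be sufficiently small. In the slice $\eta=\epsilon$, the walls form clusters around the hyperplanes $\alpha_a-\alpha_b=m$ with $m\in\Z$. In the slice $\eta=\frac1N-\epsilon$, they form clusters around $\alpha_a-\alpha_b=m/N$. For $a\neq b$ let $R_{ab}$ be the $R$-matrix with the $a$-th factor taken as the first one and the $b$-th as the second.

\begin{lem}\label{slice}
Cross one cluster at a generic point, in the direction of increasing $\alpha_a-\alpha_b$. The holonomy is
\begin{align*}
&(E^{\mathrm f})^{-1}\ z^{-mv_a}R_{ab}(p^mu_a/u_b)z^{mv_a}\ E^{\mathrm f}&&\text{in the slice }\eta=\epsilon,\\
&(E^{\mathrm v})^{-1}\ \Phi_a^{-m}\widetilde R_{ab}(q^mu_a/u_b)\Phi_a^{m}\ E^{\mathrm v}&&\text{in the slice }\eta=\tfrac1N-\epsilon .
\end{align*}
\end{lem}

\noindent
{\it Proof.} Consider the second case. The alcoves before and after the cluster both touch a generic rational point $\xi$ with $\alpha_a-\alpha_b=m/N$ and $\eta=1/N$. By \eqref{fixed}, $X^\xi$ is the part of total dimension $v$ in
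\[
\tM(\varphi^m\tilde w_a+\tilde w_b)\times\prod_{c\neq a,b}\tM(\tilde w_c).
\]
The two chambers have the faces $\eta=0$, $\pm(\alpha_a-\alpha_b)>0$, and both lie on the side $\eta<0$. The fixed locus of the subtorus spanned by these faces is $\prod_c\cM(w_c)^{1/N}$. The map $\varphi^m$ identifies its $a$-th factor with $\tM(\varphi^m\tilde w_a)$.

By (S3) and (S4), the transition matrix at $\bu p^\xi$ is $\varphi_a^{-m}\widetilde R_{ab}(q^mu_a/u_b)\varphi_a^m$, conjugated by $\bigotimes_c\Sigma^{1/N}_-$. It preserves $v_a+v_b$ and every other $v_c$. So conjugation by $Z^\xi$ equals conjugation by $z^{mv_a/N}\prod_cz^{\chi_c/N}$. Since $z^{mv_a/N}$ commutes with $\Sigma^{1/N}_-$, the formula follows.

The first case is the same, with a point $\xi$ on $\eta=0$ and chambers on the side $\eta>0$. \qed

\subsection{Distant walls}

For $\xi$ in an alcove, let $\beta(\xi)$ act on $\rK(F)$ by the scalar
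\begin{equation}\label{beta}
\beta_F(\xi)=\frac12\sum_{a<b}\ \sum_{k\in\mathsf N_{ab}}\Bigl|\fl{\alpha_a-\alpha_b+k\eta}+\frac12\Bigr|.
\end{equation}
Define the renormalized holonomy by
\[
\hH(\xi',\xi)=\hbar^{-\beta(\xi')}\,\bH(\xi',\xi)\,\hbar^{\beta(\xi)}.
\]
It satisfies the same cocycle relation.

\begin{lem}\label{far}
Let $p$ be small. There are constants $c$ and $\rho<1$ such that, at any generic crossing of a mixed wall of level $l$ with $0\le\eta\le1$,
\[
\|\hH-1\|\le c\,\rho^{|l|}.
\]
\end{lem}

\noindent
{\it Proof.} Let the wall be $\langle\omega,\xi\rangle=l$ with $\omega=u_a\kappa^k/u_b$ and $a<b$. We cross it in the direction of increasing $\langle\omega,\xi\rangle$; the opposite crossing gives the inverse. Let $\xi$ be a generic rational point of the wall, and let $Y$ be a component of $X^\xi$.

The torus $\rA$ acts on $Y$ through the primitive character $x=\bu^\omega$. So for $F\subset Y$ we have $\chi_F=\chi_0+d_F\,\omega$ with $d_F\in\Z^I$ and $\chi_0$ independent of $F$. Write the restrictions to $Y^\rA$ of the two stable envelopes as $D_\pm U_\pm$, where $D_\pm$ is the block diagonal part.

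The extreme coefficients of $D_\pm$ in $x$ are invertible. If $F\neq F'$ and the block $(U_\pm)_{F'F}$ is nonzero, then $s\cdot(d_F-d_{F'})$ is irrational, so the inclusion in (S2) is strict at both ends. Hence there is $0<\delta<1$ such that
\[
x^{-s\cdot d}\,U_\pm\,x^{s\cdot d}=1+O\bigl(\min(|x|,|x|^{-1})^{\delta}\bigr)\qquad(x\to0\text{ or }\infty).
\]
Let $2\Omega_\omega$ be the multiplicity of $k$ in $\mathsf N_{ab}$. By (S1),
\[
D_+^{-1}D_-=\hbar^{\Omega_\omega}+O(|x|)\quad(x\to0),\qquad
D_+^{-1}D_-=\hbar^{-\Omega_\omega}+O(|x|^{-1})\quad(x\to\infty).
\]

In \eqref{wall}, the matrix $U_+^{-1}D_+^{-1}D_-U_-$ is evaluated at $xp^l$ and conjugated by $z^{ld}=(p^l)^{s\cdot d}y^{ld}$. Therefore, for $\pm l>0$,
\[
\bH=\hbar^{\pm\Omega_\omega}+O\bigl(K^{|l|}|p|^{\delta|l|}\bigr),
\]
where $K$ depends only on the bound for $\log y$ and on the combinatorial data. Across the wall, $\beta$ changes by exactly $\pm\Omega_\omega$. So the leading term of $\hH$ is $1$.

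It remains to bound the effect of conjugation by $\hbar^\beta$ on the error term. For $0\le\eta\le1$ we have
\[
\beta_F(\xi)=\frac14\sum_{\omega'}|\langle\omega',\xi\rangle|+O(1),
\]
where $\omega'$ runs over all $\rA$-weights of $TX|_F$. For $F,F'\subset Y$ these two multisets of weights agree modulo $\Z\omega$, because $\ker\omega$ acts trivially on $Y$. Thus $\beta_F-\beta_{F'}=O(|l|+1)$, uniformly along the wall. The conjugation therefore only enlarges $K$, by a factor depending on $\hbar$. Take $p$ so small that $\rho=K|p|^\delta<1$. \qed

\section{Vertex-Face Correspondence}\label{sec:VF}

\subsection{The intertwiner}

Fix $v$ and $w$. Let $0=\eta_0<\eta_1<\cdots<\eta_r<\eta_{r+1}=1/N$, where $\eta_1,\ldots,\eta_r$ are the rational numbers in $(0,1/N)$ with $\cM(v,w)^\eta\neq\cM(v,w)^\kappa$. There are finitely many of them.

\begin{dfn}\label{defG}
The intertwiner $G(z):\rK(\cM(w))\to\rK(\tM(\tilde w))$ preserves $v$ and is given by
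\[
G(z)=\prod_{0\le j\le r}^{\curvearrowleft}\Sigma_-^{\eta_{j+1}}\ z^{(\eta_{j+1}-\eta_j)\chi}\ \bigl(\Sigma_+^{\eta_j}\bigr)^{-1}.
\]
\end{dfn}

It is invertible for generic parameters. If $\cM(v,w)^\eta=\cM(v,w)^\kappa$, then (S1) gives $\Sigma^\eta_+=\Sigma^\eta_-$, so additional points $\eta_j$ would not change the product. Hence
\begin{equation}\label{GH}
G(z)=\Sigma_-^{1/N}z^{\chi/N}\,H(z)\,(\Sigma^0_+)^{-1},
\end{equation}
where $H(z)$ is the holonomy for $n=1$ from $\eta=\epsilon$ to $\eta=\frac1N-\epsilon$.

\begin{thm}\label{VF}
For small $p$ the limits in Definition \ref{defR} exist, and
\[
\Rv(u;z)\,\bG^-(z)=\bG^+(z)\,\Rf(u;z),\qquad
\bG^\pm(z)=\hbar^{\pm\nu_{12}/2N}\,G(z\hbar^{\pm\mu_2/2})\otimes G(z\hbar^{\mp\mu_1/2}).
\]
\end{thm}

\noindent
{\it Proof.} Take $n=2$, and put $\alpha=\alpha_1-\alpha_2$ and $u=u_1/u_2$. Consider the rectangle
\[
\alpha_-\le\alpha\le\alpha_+,\qquad \epsilon\le\eta\le\tfrac1N-\epsilon,\qquad \alpha_\pm=\pm(L+\epsilon_0),\quad L\in\N .
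\]
Choose $0<\epsilon_0<1/N$ so that the vertical sides miss all intersection points of walls. By periodicity one choice works for all $L$. Take $\epsilon$ small compared with $\epsilon_0$ and $\frac1N-\epsilon_0$. Orient the sides by increasing $\alpha$ and $\eta$. Proposition \ref{flat} gives
\begin{equation}\label{rect}
\hH_{\rm top}\,\hH_{\rm left}=\hH_{\rm right}\,\hH_{\rm bottom}.
\end{equation}
We compute the four terms as $L\to\infty$.

\smallskip
1. {\it The horizontal sides.} They cross only mixed walls, a bounded number of each level. By Lemma \ref{far}, their renormalized holonomies converge as the two end points go to infinity in any manner.

For large $L$, Lemma \ref{weights} gives at the two ends of the top side
\[
\beta=\pm\frac12\sum_{k\in\mathsf N_{12}}\Bigl(\fl{\alpha_\pm+\tfrac kN}+\frac12\Bigr)
=\pm\Bigl(B(\alpha_\pm)+\frac{\chi_1\cdot\mu_2-\mu_1\cdot\chi_2+\nu_{12}}{2N}\Bigr).
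\]
The operators $B(\alpha_\pm)$ and $\nu_{12}$ are constant on each component of $\tM(\tilde w_1)\times\tM(\tilde w_2)$. So they commute with $\Sigma^{1/N}_-\otimes\Sigma^{1/N}_-$. The terms with $\chi_1$ and $\chi_2$ shift $z$ in $E^{\mathrm v}$. Put
\[
E^\pm=\hbar^{\pm\nu_{12}/2N}\ \Sigma_-^{1/N}(z\hbar^{\pm\mu_2/2})^{\chi_1/N}\otimes\Sigma_-^{1/N}(z\hbar^{\mp\mu_1/2})^{\chi_2/N}.
\]
By Lemma \ref{slice}, $E^+\hH_{\rm top}(E^-)^{-1}$ is exactly the expression under the limit sign in the definition of $\Rv$.

On the bottom side $\beta=\pm\Omega_{12}(\fl{\alpha_\pm}+\frac12)$ at the two ends. So $E^{\mathrm f}\hH_{\rm bottom}(E^{\mathrm f})^{-1}$ is the expression under the limit sign in the definition of $\Rf$. Hence both limits exist, and
\[
\hH_{\rm top}\to(E^+)^{-1}\Rv E^-,\qquad \hH_{\rm bottom}\to(E^{\mathrm f})^{-1}\Rf E^{\mathrm f}.
\]

\smallskip
2. {\it The vertical sides.} Each crosses a bounded number of mixed walls, whose levels are $\pm L+O(1)$. By Lemma \ref{far} the corresponding factors tend to $1$.

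At a pure wall of height $\eta$, the fixed locus is $\cM(w_1)^\eta\times\cM(w_2)^\eta$. By (S4) the wall operator is the tensor product of the two wall operators for $n=1$. In them $z$ enters through conjugation by $z^{\eta\chi_1}\otimes z^{\eta\chi_2}$. Let $\{x\}$ denote the fractional part of $x$. At the crossing point, for large $L$,
\[
\pm\beta=\alpha_\pm\Omega_{12}+\frac\eta2\,(\chi_1\cdot\mu_2-\mu_1\cdot\chi_2+\nu_{12})
-\frac12\sum_{k\in\mathsf N_{12}}\Bigl(\{\alpha_\pm+k\eta\}-\frac12\Bigr).
\]
The last sum depends only on the eigenvalues of $\kappa=e^{2\pi\sqrt{-1}\eta}$ on the bundle $\cN_{12}$. These are constant on each component of $\cM(w_1)^\eta\times\cM(w_2)^\eta$. So this sum commutes with the wall operator, and so do $\Omega_{12}$ and $\nu_{12}$. The remaining terms replace $z$ by $z\hbar^{\pm\mu_2/2}$ in the first factor and by $z\hbar^{\mp\mu_1/2}$ in the second. Therefore
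\[
\hH_{\rm right}\to H(z\hbar^{\mu_2/2})\otimes H(z\hbar^{-\mu_1/2}),\qquad
\hH_{\rm left}\to H(z\hbar^{-\mu_2/2})\otimes H(z\hbar^{\mu_1/2}).
\]

\smallskip
3. Substitute these limits into \eqref{rect}. Multiply by $E^+$ on the left and by $(E^{\mathrm f})^{-1}$ on the right. By \eqref{GH} the result is the stated relation. \qed

\subsection{Dynamical Yang-Baxter equation}

Write $\mathcal R_{ab}(z)$ for $\mathcal R(u_a/u_b;z)$ acting on the factors $a$ and $b$.

\begin{thm}\label{YBE}
For small $p$, both $\mathcal R=\Rf$ and $\mathcal R=\Rv$ satisfy
\[
\mathcal R_{12}(z\hbar^{\mu_3/2})\,\mathcal R_{13}(z\hbar^{-\mu_2/2})\,\mathcal R_{23}(z\hbar^{\mu_1/2})
=\mathcal R_{23}(z\hbar^{-\mu_1/2})\,\mathcal R_{13}(z\hbar^{\mu_2/2})\,\mathcal R_{12}(z\hbar^{-\mu_3/2}).
\]
\end{thm}

\noindent
{\it Proof.} For $\Rf$ the statement is of a known kind \cite{FR,AO}. We prove it in our normalization. Take $n=3$ and $\gamma=0$. Consider the hexagon whose vertices are the permutations of $(-L,0,L)$, slightly perturbed. An edge exchanges two coordinates $\alpha_a,\alpha_b$ with $a<b$, while the third coordinate $\alpha_c$ stays far above or far below both.

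The walls for the pairs $(a,c)$ and $(b,c)$ met on this edge have levels of absolute value at least $L-2$. By Lemma \ref{far}, the sum of the distances of their renormalized operators from $1$ tends to zero.

On the wall $\alpha_a-\alpha_b=l$, the contribution of the pairs $(a,c)$ and $(b,c)$ to $\beta$ is
\[
\mp\,l\,\Omega_{ac}+(\text{a number})\cdot(\Omega_{ac}+\Omega_{bc}),
\]
with the upper sign when $\alpha_c$ is above. The second term commutes with $R_{ab}$. By \eqref{Omega}, conjugation by the first term replaces $z$ by $z\hbar^{\mp\mu_c/2}$. Lemma \ref{far} also bounds all partial products along the edge. So the renormalized holonomy of the edge tends to $\Rf_{ab}(z\hbar^{\mp\mu_c/2})$. The two paths from $\alpha_1<\alpha_2<\alpha_3$ to $\alpha_1>\alpha_2>\alpha_3$ give the two sides of the equation.

Now consider $\Rv$. For a total order $o$ on $\{1,2,3\}$ set
\[
\bG_o=\hbar^{\sum_{a>_ob}\nu_{ab}/2N}\ \bigotimes_aG\Bigl(z\,\hbar^{\frac12\sum_{b<_oa}\mu_b-\frac12\sum_{b>_oa}\mu_b}\Bigr).
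\]
Let $o'$ be obtained from $o$ by moving $a$ above its upper neighbor $b$, and let $c$ be the third index. By \eqref{nu}, $\nu_{ba}=-\nu_{ab}$, and $\nu_{ac}+\nu_{bc}$ depends on $v_a,v_b$ only through $v_a+v_b$. The same is true of $\mu_a+\mu_b$. Hence Theorem \ref{VF} gives
\[
\Rv_{ab}(z\hbar^{\mp\mu_c/2})=\bG_{o'}\,\Rf_{ab}(z\hbar^{\mp\mu_c/2})\,\bG_o^{-1}.
\]
The intermediate factors $\bG_o$ cancel along each of the two paths. So the equation for $\Rv$ follows from that for $\Rf$. \qed

\section{Twisted qKZ Equations}\label{sec:qKZ}

The vertex-face correspondence has a rational form, which needs no assumption on the size of $p$. On the $n$-fold tensor product of $\bigoplus_{\tilde w}\rK(\tM(\tilde w))$ define
\begin{multline*}
\widetilde K_a=\widetilde R_{a,a-1}(qu_a/u_{a-1})\cdots\widetilde R_{a,1}(qu_a/u_1)\\
\times\ \Phi_a\ \widetilde R_{a,n}(u_a/u_n)\cdots\widetilde R_{a,a+1}(u_a/u_{a+1}).
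\end{multline*}
The twisted qKZ equations are $\Psi(\ldots,qu_a,\ldots)=\widetilde K_a\Psi$. The iterate
\[
\widetilde K_a^{[N]}=\widetilde K_a(q^{N-1}u_a)\cdots\widetilde K_a(qu_a)\,\widetilde K_a(u_a)
\]
preserves all the framings. Let $K_a$ be the usual qKZ operators of $Q$. They are given by the same formula with $R$, $p$, $z^v$ in place of $\widetilde R$, $q$, $\Phi$.

\begin{thm}\label{qKZ}
For any $p\neq0$ and generic equivariant parameters there is an operator
\[
\Gamma(u_1,\ldots,u_n):\ \bigotimes_a\rK(\cM(w_a))\longrightarrow\bigotimes_a\rK(\tM(\tilde w_a)),
\]
rational in the $u_a$ and generically invertible, such that for all $a$
\[
\widetilde K_a^{[N]}\ \Gamma(u_1,\ldots,u_n)=\Gamma(u_1,\ldots,pu_a,\ldots,u_n)\ K_a .
\]
\end{thm}

\noindent
{\it Proof.} Let $\sigma_a$ be the unit vector in the direction $\alpha_a$, so that $Z^{\sigma_a}=z^{v_a}$. For $\xi$ in an alcove put $S_a(\xi)=z^{v_a}\bH(\xi+\sigma_a,\xi)$. By Proposition \ref{flat},
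\[
S_a(\xi')\,\bH(\xi',\xi)(\bu)=z^{v_a}\,\bH(\xi'+\sigma_a,\xi)(\bu)=\bH(\xi',\xi)(\bu p^{\sigma_a})\,S_a(\xi).
\]

Choose $0<\alpha_1<\cdots<\alpha_n<1/N$ and a small $\epsilon$. Let $\xi$ and $\xi'$ be the points with these coordinates and with $\eta=\epsilon$ and $\eta=\frac1N-\epsilon$, respectively. By Lemma \ref{slice}, $E^{\mathrm f}S_a(\xi)(E^{\mathrm f})^{-1}=K_a$.

Starting from $\xi'$, increase $\alpha_a$ from $\alpha_a+m/N$ to $\alpha_a+(m+1)/N$. The path crosses the clusters for $b=a+1,\ldots,n$ at $m/N$, and then those for $b=1,\ldots,a-1$ at $(m+1)/N$. By Lemma \ref{slice}, its holonomy conjugated by $E^{\mathrm v}$ is $\Phi_a^{-m-1}\widetilde K_a(q^mu_a)\Phi_a^m$. Since $\Phi^N=z^v$, we get $E^{\mathrm v}S_a(\xi')(E^{\mathrm v})^{-1}=\widetilde K_a^{[N]}$. So we may take $\Gamma=E^{\mathrm v}\,\bH(\xi',\xi)\,(E^{\mathrm f})^{-1}$. \qed

\medskip
This completes the proof of Theorem \ref{main}.

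\subsection{Bethe ansatz}

At $q=p=1$ the operators $\widetilde K_a$ are the Hamiltonians of a spin chain whose boundary condition contains the automorphism $\varphi$. This boundary condition breaks the conservation of the dimension vector of $\widetilde Q$, on which the usual Bethe ansatz relies. Theorem \ref{qKZ} applies with $\log p=0$ and gives the following.

\begin{cor}
At $q=1$, the operators $\widetilde K_1^N,\ldots,\widetilde K_n^N$ on $\bigotimes_a\rK(\tM(\tilde w_a))$ are simultaneously conjugate to the Hamiltonians $K_1,\ldots,K_n$ of the quotient quiver, with the same equivariant parameters.
\end{cor}

Thus the eigenvalues of the twisted chain are $N$-th roots of those of the untwisted chain of $Q$. The latter are governed by the Bethe equations of $Q$ \cite{AO17}. For the Jordan quiver these are the equations of \cite{FJMM}.

\section{The Case of $U_{t_1,t_2}(\gl_{N,tor})$}\label{sec:tor}

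Consider the $A^{(1)}_{M-1}$ quiver, with the parameter $t_1$ on every edge and $\hbar=t_1t_2$. The $\rK$-theory of its quiver varieties with one framing vector at the vertex $j$ is the Fock module of color $j$ over $U_{t_1,t_2}(\gl_{M,tor})$ \cite{VV,Na,Ne}. It has a basis labeled by all partitions.

\begin{cor}\label{rot}
Let $\varphi$ be the rotation by $k$ steps and $d=\gcd(k,M)$. Choose $g\in\Z$ with $gk\equiv d\bmod M$. Then $\Rv$ is gauge equivalent, in the sense of Theorem \ref{VF}, to the face type matrix $\Rf$ of the $A^{(1)}_{d-1}$ quiver with parameters
\[
(t_1p^{-g/M},\ t_2p^{g/M})
\]
and with framing weights rescaled by powers of $p^{1/M}$. For $d=1$ the quiver is the Jordan quiver.
\end{cor}

\noindent
{\it Proof.} Put $N=M/d$. Let $Q$ be the cyclic quiver with $d$ vertices. Let $\gamma_e=g$ on the edge $d-1\to0$ and $\gamma_e=0$ on the other edges. The map $(i,l)\mapsto i+lk$, for $0\le i<d$ and $l\in\Z/N$, identifies $\widetilde Q$ with the $A^{(1)}_{M-1}$ quiver and $\varphi$ with the rotation by $k$.

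By \eqref{param}, the product of the edge parameters of $Q$ is $t_1^dq^{-g}$. Rescaling the bundles $\cV_i$ and the framing weights makes each edge parameter equal to $t_1q^{-g/d}=t_1p^{-g/M}$. Now apply Theorem \ref{VF}. \qed

\medskip
\noindent
{\it Example.} Let $M=N$ and $k=g=1$, and take Fock modules of color $0$. For the Jordan quiver $C=0$. Hence $\mu=w=1$ on each factor, and $\nu_{12}=0$. The matrix $\Rv(u;z)$ acts on pairs of partitions, preserves the total number of boxes, and depends on a single modulus $z$. Theorem \ref{YBE} becomes
\[
\Rv_{12}(z\hbar^{1/2})\,\Rv_{13}(z\hbar^{-1/2})\,\Rv_{23}(z\hbar^{1/2})
=\Rv_{23}(z\hbar^{-1/2})\,\Rv_{13}(z\hbar^{1/2})\,\Rv_{12}(z\hbar^{-1/2}).
\]
The shifts are constants and do not depend on the states. The other colors are obtained from the quasi-periodicity in Sec.\ref{sec:def}. Theorem \ref{VF} becomes
\[
\Rv(u;z)\ G(z\hbar^{-1/2})\otimes G(z\hbar^{1/2})=G(z\hbar^{1/2})\otimes G(z\hbar^{-1/2})\ \Rf(u;z).
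\]
Here $\Rf$ belongs to the rank two instanton moduli spaces with parameters $(t_1p^{-1/N},t_2p^{1/N})$. This proves Corollary \ref{maincor}.

In this case $\cM(v,1)$ is the Hilbert scheme of $v$ points in $\C^2$. At a partition, $\chi$ is the sum of the contents, and the $\kappa$-weights of the tangent space are plus and minus the hook lengths. So the points $\eta_j$ in Definition \ref{defG} are the fractions in $(0,1/N)$ with denominator at most $v$. For $v\le N$ there are none, and
\[
G(z)=\Sigma_-^{1/N}\,z^{\chi/N}\,(\Sigma_+^0)^{-1}.
\]
This operator sends the stable basis of the Hilbert scheme to the opposite stable basis of the $A^{(1)}_{N-1}$ quiver varieties, rescaled by $z^{\chi/N}$.

\end{document}
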